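\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Steiner bundles with a nondegenerate family of jumping pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Arrondo and Marchesi classified the Steiner bundles on a Grassmannian whose jumping locus reaches a certain upper bound, which is seldom attained. We extend the classification to bundles with a nondegenerate family of jumping pairs of arbitrary dimension. On projective space we find the least possible rank for all values of the invariants, and we list the bundles attaining it. On Grassmannians we obtain sharp bounds, and their equality cases, when the first Chern class is not close to the dimension of the Grassmannian. When this class is large we also describe the bundles of nearly minimal rank, which come from curves of small genus.
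\end{abstract}
\maketitle

\section*{Introduction}
In 1961 Schwarzenberger attached vector bundles to rational normal curves (see \cite{Sc}), and in 1993 Dolgachev and Kapranov placed them in the class of Steiner bundles (see \cite{DK}). Vall\`es, and Ancona and Ottaviani, recognized them within that class by their unstable hyperplanes (see \cite{Va,AO}). This was extended to arbitrary rank by Arrondo in \cite{Ar}, to Grassmannians by Arrondo and Marchesi in \cite{AM}, and to other varieties in \cite{AMS}.

Let $F$ be a reduced $(s,t)$-Steiner bundle on $\GG=\GG(k,n)$ and put $e=\rk F-\dim\GG$. It is shown in \cite{AM} that the jumping locus of $F$ has dimension at most $(k+1)(e+1)$, and the main theorem there lists the cases of equality. For $k\ge1$ they all have $s=k+2$. For $k=0$ they have $e=0$, $n=1$, $s=2$ or $(n,s)=(2,3)$.

Our purpose is a classification for the other values of the invariants. We consider irreducible families of jumping pairs which are \emph{nondegenerate}, in the sense that they span both of the vector spaces defining $F$. Such a family is what a Schwarzenberger triple provides, and every bundle in the list of \cite{AM} has one. Writing $d$ for its dimension, we prove the following.
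\begin{itemize}
\item For $k=0$ and all $n,s,d$, we find the least possible rank of $F$. It is attained exactly by five families of Schwarzenberger bundles (Theorem \ref{thm-proj}).
\item If $s\ge\dim\GG+d$, then $d\le1+\lfloor e/(n-k)\rfloor$. For $s$ above an explicit threshold, every bundle attaining this bound comes from a curve whose genus is at most the remainder of $e$ modulo $n-k$ (Theorem \ref{thm-slarge}).
\item If $k\ge1$ and $k+3\le s\le\dim\GG-(2k+3)d$, then $d\le1+(k+1)e/(s-k-1)$, with equality exactly for certain Schwarzenberger bundles coming from $\PP^1$ (Theorem \ref{thm-nlarge}).
\end{itemize}
For $k\ge1$ the extremal bundles require incomplete linear systems, so our notion of Schwarzenberger bundle is wider than that of \cite{AM}. Also, for $k\ge1$ we do not settle every case: the classification leaves out the strip $-(2k+3)d<s-\dim\GG<d+3$, and the last bound is attained only when $s-k-1$ divides $e$. For arbitrary invariants we determine the largest $d$ up to an error of $k+1$ (Proposition \ref{prop-all}), and we show that the bundles coming from $\PP^1$ need not be optimal in the strip.

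The inequality in Theorem \ref{thm-proj} is a linear analogue of Ruzsa's inequality for sumsets \cite{Ru}. For two equal linear systems it is in \cite[Theorem 4.2]{BCZ}, and for families dominating one of the factors it goes back to Atkinson \cite{At}. The genus bound is in the spirit of the $3k-4$ theorem of Couvreur and Z\'emor \cite{CZ}. Our main tools are Castelnuovo's method of hyperplane sections and a variant of the estimate of Fulton, Harris and Lazarsfeld for successive degeneracy loci \cite{FHL}.

In Section \ref{sec-St} we translate Steiner bundles into spaces of tensors. In Section \ref{sec-Sch} we construct the examples. In Section \ref{sec-jump} we bound the spaces of tensors compatible with a family of jumping pairs. Section \ref{sec-class} contains the classification.

\section{Steiner bundles and spaces of tensors}\label{sec-St}
We work over an algebraically closed field $\KK$ of characteristic zero. We write $\PP(V)$ for the space of lines in $V^*$, $G(r,V)$ for the Grassmannian of $r$-dimensional subspaces of $V$, and $x_+=\max(x,0)$. Let $\dim U=n+1$ and $0\le k<n$. Let $\UU$ and $\QQ$ be the universal subbundle and quotient bundle on $\GG=\GG(k,n)=G(k+1,U)$.

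An \emph{$(s,t)$-Steiner bundle} is a vector bundle with a resolution
$$0\longrightarrow S\otimes\UU\longrightarrow T\otimes\OO_\GG\longrightarrow F\longrightarrow0,\qquad \dim S=s,\quad\dim T=t.$$
The first map is induced by a linear map $S\otimes U\to T$, and $F$ is \emph{reduced} if the latter is onto. Every Steiner bundle is the sum of a reduced one and a trivial one, and the only reduced one with $s\le k+1$ is $S\otimes\QQ$ (see \cite[Section 1]{AM}). We thus assume that $F$ is reduced and $s\ge k+2$.

\begin{Definition}
A subspace $K\subset S\otimes U$ is $r$-free if it contains no nonzero tensor of rank at most $r$.
\end{Definition}

A tensor has rank at most $r$ exactly when it lies in $S\otimes U'$ for some $U'\in G(r,U)$. Hence $F\mapsto K=\ker(S\otimes U\to T)$ identifies reduced Steiner bundles with $(k+1)$-free subspaces. We always write
$$r=k+1,\qquad p=s-r,\qquad q=n-k,\qquad c=\dim K=s(n+1)-t,$$
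so that $\dim\GG=rq$ and $e=\rk F-rq=pq-c$. The tensors of rank at most $r$ have codimension $pq$, so $c\le pq$.

Enlarging $S$ while keeping $K$ adds copies of $\QQ$ to $F$. An inclusion $K\subset K'$ of codimension $l$ between $r$-free subspaces gives an exact sequence $0\to\OO_\GG^l\to F\to F'\to0$.

We will freely use the following classical facts. The points of a general hyperplane section of an irreducible nondegenerate curve in $\PP^h$ have full symmetric monodromy and are in linearly general position; in particular the span of at most $h-1$ general points meets the curve only at these points, transversally (see \cite[III.1]{ACGH}). A variety of minimal degree $h\ge2$ is a quadric, a rational normal scroll or a cone over the Veronese surface; it is projectively normal, and its ideal is minimally generated by $\binom h2$ quadrics (see \cite{EH}). An ample globally generated line bundle $H$ on a projective variety $X$ has $h^0(H)\le H^{\dim X}+\dim X$. Finally, subspaces of dimension $y$ meeting pairwise in codimension one either share a subspace of dimension $y-1$ or lie in one of dimension $y+1$.

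\section{Schwarzenberger bundles of linear systems}\label{sec-Sch}
\begin{Definition}
Let $L,M$ be vector bundles on an irreducible projective variety $X$, generated by subspaces $S\subset H^0(L)$ and $U\subset H^0(M)$. If the kernel of $S\otimes U\to H^0(L\otimes M)$ is $r$-free, we call the corresponding Steiner bundle the Schwarzenberger bundle of $(X,L,M)$ with respect to $S$ and $U$.
\end{Definition}

When $S$ and $U$ are complete and the multiplication is onto, this is the notion of \cite{Ar,AM}, and we say that the bundle is Schwarzenberger \emph{in the strict sense}.

Let $N$ be a subbundle of $U\otimes\OO$ over a dense open subset of $X$. We call $N$ \emph{$r$-regular} on $X$ if each $U'\in G(r,U)$ satisfies $U'\cap N_x=0$ for general $x$. If the kernel of $U\otimes\OO_X\to M$ is $r$-regular and $L$ is a line bundle, then the kernel of the multiplication is $r$-free.

\begin{Definition}
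Consider an exact sequence of vector bundles on $\PP^1$
$$0\longrightarrow\OO(-r)^{y}\longrightarrow U\otimes\OO\longrightarrow M\longrightarrow0,\qquad1\le y\le q,$$
and let $h\ge r$. The Schwarzenberger bundle of $(\PP^1,\OO(h),M)$ with respect to $H^0(\OO(h))$ and $U$, when it is defined, is denoted by $F_h(M)$.
\end{Definition}

For this bundle $T=H^0(M(h))$ and $c=(h+1-r)y$. It exists for all $y$ and $h$. Indeed, embed in $U$ the space of binary forms of degree $y+r-1$, and let $N_x$ consist of the forms vanishing to order $r$ at $x$. Then $N\simeq\OO(-r)^y$, and $N$ is $r$-regular because independent forms have nonzero Wronskian.

\section{Nondegenerate families of jumping pairs}\label{sec-jump}
We regard a tensor $\kappa\in S\otimes U$ as a map $S^*\to U$. A \emph{jumping pair} of $F$ is a pair $(a,\Gamma)\in\PP(S)\times G(r,U^*)$ with $a\otimes\Gamma\subset T^*$ (see \cite{AM}). Equivalently, $\Gamma$ annihilates $K(a)=\{\kappa(a):\kappa\in K\}$.

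\begin{Definition}
A family of jumping pairs is an irreducible closed set $Z$ of jumping pairs. It is nondegenerate if the lines $a$ span $S^*$ and the spaces $\Gamma$ span $U^*$, as $(a,\Gamma)$ runs through $Z$.
\end{Definition}

\begin{Remark}\label{rem-ex}
A Schwarzenberger bundle with $\rk M\ge r$ has the nondegenerate family of the pairs with $a\subset L_x^*$ and $\Gamma\subset M_x^*$. For instance, let $\rk M=r+j$ and consider $F_h(M)\oplus\QQ^i$, which comes from $(\PP^1,\OO(h)\oplus\OO^i,M)$. Then
\begin{equation}\label{eq-ex}
c=(p-i)(q-j),\qquad\dim Z=1+i+rj.
\end{equation}
For $i\ge1$ this bundle also has a degenerate family $\{a\}\times G(r,U^*)$, so nondegeneracy cannot be dropped from our results.
\end{Remark}

\begin{Definition}
A datum is an irreducible variety $\Sigma$ of dimension $\sigma\ge1$ spanning $\PP(S)$, together with a subbundle $N\subset U\otimes\OO$ of rank $y$ over a dense open subset of $\Sigma$. It is nondegenerate if $\bigcap_aN_a=0$. We put
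$$h=s-\sigma,\qquad K(N)=\{\kappa\in S\otimes U:\kappa(a)\in N_a\text{ for all }a\}.$$
\end{Definition}

Let $K\subset K(N)$ be $r$-free. A tensor vanishing at $s-r$ general points of $\Sigma$ has rank at most $r$, so
\begin{equation}\label{eq-basic}
c\le(s-r)_+\,y .
\end{equation}
When $p\ge0$ we call $\lambda=py-c\ge0$ the \emph{loss} of $K$.

A nondegenerate family $Z$ of dimension $d$ gives a nondegenerate datum: $\Sigma$ is its image in $\PP(S)$, and $N_a=K(a)$ for general $a$. Since $Z$ lies in the closure of the Grassmann bundle $G(r,N^\perp)$, we have
\begin{equation}\label{eq-d}
y\le q,\qquad\sigma\le d\le\sigma+r(q-y),\qquad e=p(q-y)+\lambda.
\end{equation}

We will use three operations on data.

\emph{Cutting.} We may lower $\sigma$ to any positive value by intersecting $\Sigma$ with general hypersurfaces of large degree. This preserves $S$, $y$, the inclusion $K\subset K(N)$ and nondegeneracy.

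\emph{Linear sections.} Let $\Sigma=\Sigma_\sigma\supset\dots\supset\Sigma_1=C\supset\Sigma_0$ be a general flag of linear sections. Then $\Sigma_j$ spans a space $\PP(S_j)$ with $\dim S_j=h+j$, and it contains $h+j$ general points of $\Sigma$. We put
$$K_j=K(N|_{\Sigma_j})\subset S_j\otimes U,\qquad U_j=\bigcap_{a\in\Sigma_j}N_a .$$
On the normalization of $C$, the sheaves $N$ and $M=(U\otimes\OO)/N$ extend to vector bundles $N_C$ and $M_C$.

\emph{Transposing.} Let the datum be nondegenerate and $K\subset K(N)$. The pairs $(a,b)\in\Sigma\times\PP(U)$ with $b\subset N_a^\perp$ have an irreducible closure $I$, of dimension $\sigma+\dim U-y-1$. Let $\Sigma'\subset\PP(U)$ be its image, and put $N'_b=b(K)\subset S$. The linear forms in $N'_b$ vanish on the fibre of $I$ over $b$. Hence $(\Sigma',N')$ is a nondegenerate datum for $K\subset U\otimes S$, and its invariants satisfy
\begin{equation}\label{eq-tr}
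y'\le s-1,\qquad h'+y'\le h+y .
\end{equation}

\subsection{The technical lemmas}
In this subsection $(\Sigma,N)$ is a datum, $r\ge1$ is arbitrary, and $K\subset K(N)$ is $r$-free of dimension $c$. We keep the notation $p=\dim S-r$, $q=\dim U-r$, and assume $p,q\ge0$.

\begin{Lemma}\label{lem-cast}
Let the datum be nondegenerate. The intersection of the spaces $N_a$ at $l\ge1$ general points has dimension at most $(y+1-l)_+$. Moreover $\dim K_0\le hy$, and
$$\dim\ker(K_j\to K_{j-1})=\dim U_j\le(y+1-h-j)_+ .$$
In particular $\dim K(N)\le\phi(h,y):=\sum_{j=1}^y\max(h,j)$, which equals $hy$ if $y\le h$.
\end{Lemma}
\begin{proof}
A nonzero subspace is not contained in the general $N_a$. This gives the first claim, and hence the bound on $\dim U_j$. A tensor in $K_0$ is determined by its values at $h$ points of $\Sigma_0$. The kernel of $K_j\to K_{j-1}$ is $f\otimes U_j$, where $f\in S_j$ is the equation of $\Sigma_{j-1}$. Summing over $j$ gives the last claim.
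\end{proof}

\begin{Lemma}\label{lem-curve}
Let $\sigma=1$ and $y\ge1$.
\begin{enumerate}
\item[(i)] If $p\ge2$ and $\lambda=0$, then $\Sigma$ is a rational normal curve, $N\simeq\OO_{\PP^1}(-r)^y$ and $K=K(N)$.
\item[(ii)] If the datum is nondegenerate, $y\ge2$, $h\ge3$ and $\dim K(N)\ge hy-1$, then $\deg\Sigma\le h+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We work on the normalization, with hyperplane bundle $H$. Let $D$ be a sum of $p-1\le s-2$ general points. The space $S(-D)$ has dimension $r+1$ and generates $H(-D)$. The space $K(-D)$ has dimension at least $y$. It injects into every fibre of $N\otimes H(-D)$, since a tensor in the kernel has rank at most $r$. Thus $N\otimes H\simeq\OO(D)^y$. This holds for general $D$, so the curve is $\PP^1$, and $K=H^0(N\otimes H)$ by dimension.

Write $N\simeq\OO(-\ell)^y$. The entries of $N\to U\otimes\OO$ span the base point free system $P=S(-D)\subset H^0(\OO(\ell))$, and $P\cdot H^0(\OO(p-1))\subset S$. The kernel of $P\otimes\OO\to\OO(\ell)$ is $\bigoplus_{i=1}^r\OO(-b_i)$ with $b_i\ge1$. Therefore
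$$p+r\ge p(r+1)-\sum(p-b_i)_+,$$
which forces all $b_i=1$. Hence $\ell=r$ and $\deg H=s-1$.

(ii) The space $K(N)$ is $1$-free. Its tensors vanishing at $h-1$ general points form a space $V$ of dimension at least $y-1$, and their entries lie in a pencil of linear forms. A general member of the pencil meets $\Sigma$ in $\deg\Sigma-h+1$ further points. At all of them the evaluation of $V$ is injective, with the same image. Any three points of a general hyperplane section are general, so by Lemma \ref{lem-cast} there are at most two further points.
\end{proof}

\begin{Lemma}\label{lem-w}
Let the datum be nondegenerate.
\begin{enumerate}
\item[(i)] If $w\ge\max(y,h+y-q)$ is an integer, then $c\le wq$.
\item[(ii)] If $y\ge p+\sigma-1$, then $\lambda\ge(\sigma-r)p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $y\le q$, then $c\le y\max(h,y)\le y(w+q-y)\le wq$. If $w\ge s$ or $q=0$, we use $c\le pq$. If $\dim\Sigma'<r$, then $h'>q$, so $y'<w$ by \eqref{eq-tr}, and we apply \eqref{eq-basic} to the transposed datum.

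In the remaining case, let $P_j\subset\PP(U)$ be the variety swept out by the $N_a^\perp$ with $a\in\Sigma_j$. The hyperplane class of $\Sigma$ is ample on the fibres of $I\to\Sigma'$, so
$$\dim P_j=\min(\dim\Sigma',\,j+q+r-y-1).$$
For $j>w-h$ this is at least $r$, and $P_j$ spans $\PP(U)$ because $U_j=0$.

Take a general $U'\in G(r,U)$. Then $K$ injects into $S\otimes U/U'$. We claim that it injects into $S_{w-h}\otimes U/U'$, which has dimension $wq$. Otherwise, for some $j>w-h$, a tensor of $K$ has image $f\otimes u\ne0$ in $S_j\otimes U/U'$, where $f$ is the equation of $\Sigma_{j-1}$. Then $u\in(N_a+U')/U'$ for all $a$ in a dense open subset of $\Sigma_j$ which does not depend on $U'$. So $u$ vanishes on the general linear section $P_j\cap\PP(U/U')$. This section spans $\PP(U/U')$, a contradiction.

(ii) Apply (i) to the transposed datum with $w=h+y-p=y+r-\sigma\ge s-1$, using \eqref{eq-tr}.
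\end{proof}

The next result uses the full strength of $r$-freeness. Its first part adapts the idea of \cite{FHL} so that the bound involves $y$ rather than $\dim U$.

\begin{Proposition}\label{prop-loss}
\begin{enumerate}
\item[(i)] For $0\le j\le p$, the cone $K^{(j)}=\{\kappa\in K:\rk\kappa\le s-j\}$ has dimension at most $(p-j)(y+j)$.
\item[(ii)] If $\sigma\le r+1$ and $1\le i\le\min(y,p-1)$, then
$$\lambda\ge\min\{iy,\ (\sigma-i)(p-i)\}.$$
\item[(iii)] If $p=2$ and $2\le\sigma<y$, then $\lambda\ge\sigma$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) We may assume $y\ge1$. We use induction on $p$, the case $p=j$ being clear. Let $R$ be a component of the projectivization of $K^{(j)}$; we may assume $\dim R\ge y+j$. Let $a\in\Sigma$ be general. The induction hypothesis applies to $K\cap(a^\perp\otimes U)$ and the projection of $\Sigma$ from $a$. It therefore suffices to show that a general linear section $R_0\subset R$ of dimension $y+j$ contains a tensor with $\kappa(a)=0$ and $\rk\kappa<s-j$.

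If the general tensor of $R$ has rank less than $s-j$, this is clear, since $\kappa(a)=0$ amounts to at most $y$ linear conditions. Otherwise let $Y\subset R_0\times G(j+1,S^*)$ be the closure of the graph of $\kappa\mapsto B=\ker\kappa+a$. At each point of $Y$, the space $\kappa(B)$ lies in $N_a$ and has dimension at most one. If it is zero somewhere, we are done.

If not, it defines a morphism $Y\to\PP^{y-1}$. A general fibre has a component $Y'$ of dimension at least $j+1$ which is birational onto its image in $R_0$. Let $\BB$ be the universal subbundle of $G(j+1,S^*)$ and $H$ the hyperplane class of $R_0$. Then $\BB^\vee(H)$ has a nowhere vanishing section on $Y'$. But $\BB^\vee$ is globally generated, so on $Y'$
$$c_{j+1}(\BB^\vee(H))\,H^{\dim Y'-j-1}\ge H^{\dim Y'}>0,$$
a contradiction.

(ii) Suppose $\lambda<iy$ and put $j=p-i$. The tensors of $K$ vanishing on the span $A$ of $j$ general points form a space of dimension at least $iy-\lambda>0$. Since $j\le p-1\le h$, this span meets $\Sigma$ in a finite set. Hence the pairs $(\kappa,A)$ form an irreducible variety of dimension at least $iy-\lambda+j\sigma$. Let $s-j-u$ be the rank of the general such $\kappa$, so that $0\le u<i$. As $A\in G(j,\ker\kappa)$, part (i) gives
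$$iy-\lambda+j\sigma\le ju+(i-u)(y+j+u)=i(y+j)-u(y+u-i)\le i(y+j).$$
Thus $\lambda\ge j(\sigma-i)$.

(iii) Here $\sigma\le s-1=r+1$, so $\lambda\ge\sigma-1$ by (ii). Suppose that equality holds. Let $R\subset\PP^{c-1}=\PP^{2y-\sigma}$ be the closure of the set of tensors vanishing at a general point of $\Sigma$. By the proof of (ii), $\dim R=y$. All tensors in $R$ have rank $s-1$, so the kernel defines a morphism $\pi:R\to\Sigma$. It is a $\PP^{y-\sigma}$-bundle over a dense open set.

Let $H$ be the hyperplane class of $R$, let $A$ be the pullback of that of $\Sigma$, and put $b_i=H^{y-i}A^i>0$ for $0\le i\le\sigma$. The preimages of general linear sections of $\Sigma$ of codimensions $i$ and $\sigma-i$ have complementary dimensions in $\PP^{2y-\sigma}$. They meet in $\deg\Sigma$ general fibres, transversally inside the smooth locus of $R$, so the excess bundle is the normal bundle of $R$. By B\'ezout's theorem and the excess intersection formula (see \cite[6.3 and 9.1]{Fu}), $b_ib_{\sigma-i}$ does not depend on $i$. Thus $b_1/b_0=b_\sigma/b_{\sigma-1}$.

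The ratios $b_{i+1}/b_i$ are nonincreasing by the Hodge index inequalities, so $b_1^2=b_0b_2$. The divisor $E=b_0A-b_1H$ then satisfies $EH^{y-1}=E^2H^{y-2}=0$. On an irreducible projective variety this implies that $E$ is numerically trivial (see \cite[Theorem 9.6.3]{Kl}). But $E$ is negative on the lines in the fibres of $\pi$.
\end{proof}

\begin{Proposition}\label{prop-dich}
Let the datum be nondegenerate, with $1\le y\le h+1$.
\begin{enumerate}
\item[(i)] If $N$ is $r$-regular on $C$, then $K(N)$ is $r$-free and $\dim K(N)\le\dim K_1\le(h+1-r)_+\,y$.
\item[(ii)] Otherwise $c\le(h+1)(y-1)+1$.
\item[(iii)] In case (ii), assume also $r\ge2$, $\sigma=r+1$, $y\ge r+2$, $(r-1)y\le p$ and $r(y-1)>s$. Then $c<(h+1)(y-1)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{lem-cast}, $K(N)$ injects into $K_j$ for all $j\ge1$. So (i) follows from \eqref{eq-basic} on $C$. We prove (ii) and (iii) together, noting that $p=h+1$ in (iii).

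\emph{Case 1: $N$ is not $r$-regular on $\Sigma$.} Let $U'$ be a subspace of least dimension $r_1\le r$ meeting the general $N_a$ nontrivially. Put $W=\bigcap(U'+N_a)$, the intersection being over general $a$. Let $y_1\ge1$ be the rank of $N\cap W$, so that $\dim W=y_1+r_1-1$. The datum $(N+W)/W$ is nondegenerate, of rank $y-y_1\le h$. We apply Lemma \ref{lem-cast} to it, and Lemma \ref{lem-w}(i), with $r_1$ and $w=h+1$, to $K\cap(S\otimes W)$. This gives
$$c\le h(y-y_1)+(h+1)(y_1-1)\le(h+1)(y-1).$$

Suppose that equality holds under the hypotheses of (iii). Then $y_1=y$, $K\subset S\otimes W$ and $c=p(y-1)$. Since $c\le p(\dim W-r)$, we have $r_1=r$. Transpose the datum $N\subset W\otimes\OO$. By \eqref{eq-tr} the new invariants satisfy
$$p'=y-1,\qquad y'\le p+\min(\sigma'-r,\,r-1),\qquad0\le\lambda'=(y-1)(y'-p).$$
Hence $\sigma'\ge r$ and $\lambda'\le(r-1)(y-1)<p\le y'$. After cutting, Proposition \ref{prop-loss}(ii) with $i=1$ gives $\lambda'\ge\min(\sigma'-1,r)(y-2)$. If $\sigma'=r$, this contradicts $\lambda'=0$. If $\sigma'>r$, it gives $y\le r+1$, which is also excluded.

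\emph{Case 2: for some $j\ge1$, $N$ is $r$-regular on $\Sigma_{j+1}$ but not on $\Sigma_j$.} Choose $U'\in G(r,U)$ meeting $N_a$ nontrivially along $\Sigma_j$, and put $W=\bigcap(U'+N_a)$, now over general $a\in\Sigma_j$. Let $y_1$ and $y_0$ be the ranks of $N\cap W$ on $\Sigma_j$ and on $\Sigma_{j+1}$ respectively. Then $\dim W-y_1<r\le\dim W-y_0$, so $y_0<y_1$. The datum $\bar N=(N+W)/W$ on $\Sigma_j$ is nondegenerate, and so is the datum $N\cap W$ on $\Sigma_{j+1}$.

Let $f$ be the equation of $\Sigma_j$. A tensor in the kernel of $K_{j+1}\to K(\bar N)$ has the form $f\otimes u$ modulo $S_{j+1}\otimes W$. The vectors $u$ so obtained form a space $V\subset U/W$, which lies in $(N_a+W)/W$ for general $a\in\Sigma_{j+1}$. By Lemma \ref{lem-cast},
$$c\le\dim K(\bar N)+\dim V+\dim K(N\cap W)\le h(y-y_1)+(y-y_0)+hy_0 .$$
This is at most $h(y-1)+y$, which proves (ii).

Suppose that $c\ge(h+1)(y-1)$ under the hypotheses of (iii). As $h\ge3$, we get $y_1=y_0+1$ and $y_0\le1$. If $y_0=1$, we need $\dim K(N\cap W)=h$. But this space is $r$-free, so (i) and (ii) bound its dimension by $\max(h+1-r,1)<h$. Therefore $y_0=0$, $W=U'$, $\dim V\ge y-1$ and $\dim K(\bar N)\ge h(y-1)-1$. Restricting $\bar N$ to a general curve section of $\Sigma_j$, Lemmas \ref{lem-cast} and \ref{lem-curve}(ii) give $\deg\Sigma\le h+1$.

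Let $W'\subset U$ be the preimage of $V$. On $\Sigma_{j+1}$ the map $W'\to U/N_a$ has the same image as $U'$. It is given by a matrix $(I_r\,|\,\Phi/f)$, where $\Phi$ is a matrix of linear forms. On $\Sigma_j$ the columns of $\Phi$ lie in the line $N_a\cap U'$. Hence the maximal minors of $(I_r\,|\,\Phi/f)$ have at most a simple pole along $\Sigma_j$, and they have no other poles. They define a linear map $\bigwedge^rW'\to H^0(X,\OO(1))$, where $X$ is the normalization of $\Sigma_{j+1}$. By regularity, it kills no nonzero decomposable vector. Thus
$$r\dim V+1\le h^0(X,\OO(1))\le\deg\Sigma+j+1\le s+1,$$
contradicting $r(y-1)>s$.
\end{proof}

\begin{Lemma}\label{lem-hodge}
Let $J$ be the closure of the image of the map $\Sigma\dashrightarrow G(y,U)$, $a\mapsto N_a$.
\begin{enumerate}
\item[(i)] If $\dim J\ge2$ and the Pl\"ucker image of $C$ spans at least a $\PP^\nu$, then $(\deg M_C)^2\ge h(\nu-1)$.
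\item[(ii)] If $J$ is a curve and $C\dashrightarrow J$ is birational, then the normalization of $C$ carries a bundle $L$ of rank $\sigma$ and degree $\deg\Sigma$, generated by $S\subset H^0(L)$, such that $K(N)=\ker(S\otimes U\to H^0(L\otimes M_C))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Take a resolution of $\Sigma_2$ on which the map is a morphism. Its image is a surface spanning at least a $\PP^\nu$, so $c_1(M)^2\ge\nu-1$. The hyperplane class has square $\deg\Sigma\ge h$, and we apply the Hodge index theorem.

(ii) The general fibre of $\Sigma\dashrightarrow J$ meets $C$ once, so it is a linear space. These spaces define a quotient $L$ of $S\otimes\OO$ such that $\PP(L)\to\Sigma$ is birational, and $N$ is pulled back from the curve.
\end{proof}

\section{Classification of the extremal bundles}\label{sec-class}
Throughout this section $F$ is a reduced $(s,t)$-Steiner bundle on $\GG(k,n)$ with a nondegenerate family of jumping pairs of dimension $d$, and $(\Sigma,N)$ is the associated datum. We first state the three classification theorems.

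For $k=0$ the problem is symmetric in $S$ and $U$. We may thus assume $s\ge n+1$; the other case follows by exchanging $L$ and $M$. If $d=s+n-1$, then $K=0$ and $F=S\otimes\QQ$.

\begin{Theorem}\label{thm-proj}
Let $k=0$, $s\ge n+1$, $\gamma=s+n-1-d\ge1$ and $\mu=\min(n,\gamma)$. Then
$$\rk F\ge sn-\sum_{j=1}^{\mu}\max(\gamma+1-\mu,\,j).$$
This bound is attained for all $n,s,d$. The bundles attaining it are the Schwarzenberger bundles, in the strict sense, of the following triples:
\begin{enumerate}
\item[(i)] $(\PP^1,L,\OO(n))$, with $L$ globally generated of rank $d$ and degree $s-d\ge n$;
\item[(ii)] $(\PP^2,\OO(2)\oplus\OO^{d-2},\OO(1))$;
\item[(iii)] $(X,\OO(1,0),\OO(0,1))$, where $X\subset\PP^{s-1}\times\PP^n$ is the graph of the projection of a $d$-dimensional variety of minimal degree $\Sigma\subset\PP^{s-1}$ from a linear space $\Lambda\subsetneq\Sigma$, possibly empty;
\item[(iv)] $(\PP^\gamma,\OO(1)\oplus\OO^{s-1-\gamma},\OO(1)\oplus\OO^{n-\gamma})$, with $\gamma\le n$;
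\item[(v)] $(X,\OO(1,0),\OO(0,1))$, where $X\subset\PP^{s-1}\times\PP^n$ is an irreducible divisor of type $(1,1)$, with $\gamma=1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm-slarge}
Let $s\ge\dim\GG+d$. Then
$$g:=\rk F-(n-k)(k+d)\ge0,$$
and this is sharp. Suppose moreover that $g<n-k$ and
\begin{equation}\label{eq-thr}
(s-d)(\dim\GG-1)>(\dim\GG+g)^2 .
\end{equation}
Then there is an exact sequence $0\to\OO_\GG^l\to F\to F'\to0$, where $F'$ is the Schwarzenberger bundle, with respect to $S$ and $U$, of a triple $(X,L,M)$ such that $X$ is a smooth curve and
$$\operatorname{genus}(X)\le g-l,\qquad\rk L=d,\qquad\rk M=k+1,\qquad\deg M\le\dim\GG+g-l .$$
If in addition $g=0$ and $k\ge1$, then $F\simeq F_{s-d}(M)\oplus\QQ^{d-1}$.
\end{Theorem}

The condition $g<n-k$ says that $d=1+\lfloor e/(n-k)\rfloor$. For $g=0$ and $\dim\GG\ge2$, condition \eqref{eq-thr} holds as soon as $s\ge\dim\GG+d+3$. Case (ii) of Theorem \ref{thm-proj} shows that equality cannot be allowed in \eqref{eq-thr}.

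\begin{Theorem}\label{thm-nlarge}
Let $k\ge1$, $s\ge k+3$ and $\dim\GG\ge s+d+2(k+1)\min(d,s)$. Then
$$\rk F\ge\dim\GG+\frac{(s-k-1)(d-1)}{k+1}.$$
Equality holds if and only if $d-1=(k+1)j$ for an integer $j$ and $F\simeq F_{s-1}(M)$ with $\rk M=k+1+j$.
\end{Theorem}

\subsection{Bundles on projective space}
\begin{proof}[Proof of Theorem \ref{thm-proj}]
By \eqref{eq-d} we have $h+y\le\gamma+1$, and so $y\le\mu$. The function $\phi$ equals $hy$ for $y\le h$, and $\binom{y+1}2+\binom h2$ for $y\ge h-1$. It follows that $\phi(h+1,y)>\phi(h,y)$ for $y\ge1$, and $\phi(h-1,y+1)>\phi(h,y)$ for $h\ge2$. Lemma \ref{lem-cast} then gives $c\le\phi(\gamma+1-\mu,\mu)$. This is the required inequality, because $\rk F=sn-c$.

Assume that equality holds. Then $y=\mu$, $h=\gamma+1-\mu$, $K=K(N)$, and
$$\dim U_1=(y-h)_+,\qquad\dim K_1=hy+(y-h)_+ .$$
The datum $N/U_1$ on $C$ is nondegenerate of rank $\min(h,y)$, and $\dim K(N/U_1)=h\min(h,y)$. By Lemma \ref{lem-curve}(i) if $h\ge2$, and directly if $h=1$, we obtain
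$$\deg\Sigma=h,\qquad\deg M_C=\min(h,y).$$

\emph{Case $h=1$.} Here $\Sigma=\PP(S)$ and $y=\gamma$. If $\gamma=1$, then $K$ is spanned by a tensor of rank at least two, which gives (v). If $\gamma\ge2$, two general $N_a$ meet in codimension one, because $\dim U_1=y-1$. By nondegeneracy they all lie in a space $W$ of dimension $y+1$. As $\deg M_C=1$, the hyperplanes $N_a\subset W$ depend linearly on $a$. This embeds $W$ in $S$ in such a way that $K=\bigwedge^2W$, which gives (iv).

\emph{Case $h\ge2$.} Here $y=n$, $\sigma=d$, and $\Sigma$ has minimal degree. The space $U$ is a linear system on $\Sigma$ without fixed part, whose members have degree $\min(h,n)$. It maps $\Sigma$ to a variety $J$ spanning $\PP^n$. If $J$ is a curve, then $h\ge n$ and $C$ maps birationally onto it, so Lemma \ref{lem-hodge}(ii) gives (i).

Let $\dim J\ge2$. If $n\le h$, then $n^2\ge h(n-1)$ by Lemma \ref{lem-hodge}(i). Hence either $h\le n+1$ or $(n,h)=(2,4)$. In the latter case equality holds in the Hodge index theorem, so the hyperplane class of $\Sigma_2$ is numerically $2c_1(M)$. Then $\Sigma_2$ contains no line. So $\Sigma$ is a cone over the Veronese surface and $U$ is its net of conics, which gives (ii).

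Let $h\le n+1$. The general member of $U$ is irreducible of degree at most $h$, so it lies in a hyperplane. Since $\Sigma$ is projectively normal, adding the residual divisor identifies $U$ with a subspace of $S$. Put $\Lambda=\PP(S/U)$. Then $K/\bigwedge^2U$ is the space of quadrics containing both $\Sigma$ and $\Lambda$, and it has dimension $\phi(h,n)-\binom{n+1}2=\binom h2$. Thus every quadric through $\Sigma$ contains $\Lambda$. Hence $\Lambda\subset\Sigma$, which gives (iii).

Conversely, in all five cases the multiplication of the complete systems is onto. This is clear except in (iii). There, projective normality identifies $H^0(L)$ with $S$, and identifies $H^0(M)$ and $H^0(L\otimes M)$ with the linear and quadratic forms on $\Sigma$ vanishing on $\Lambda$. The kernels have dimensions
$$n(s-d),\qquad8,\qquad\binom{n+1}2+\binom{s-d}2,\qquad\binom{\gamma+1}2,\qquad1,$$
as required, and Remark \ref{rem-ex} provides the families. Finally, (i) covers $s-d\ge n$, (iii) with $\Sigma$ a scroll covers $2\le s-d\le n$, and (iv) covers $s-d\le1$.
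\end{proof}

\subsection{Grassmannians with $s$ large}
\begin{proof}[Proof of Theorem \ref{thm-slarge}]
Put $x=s-d+1-r$, so that $g=xq-c$. By \eqref{eq-d},
$$y\le q\le s-d\le h,\qquad h+1-r\le x+r(q-y).$$
Consider the function
$$\psi(z)=(x+r(q-z))z=xq-(q-z)(x-rz).$$
By Proposition \ref{prop-dich}, $c\le\psi(y)$ if $N$ is $r$-regular on $C$, and $c\le\psi(y-1)+1$ otherwise. For $z\le q-1$ we have $\psi(z)\le xq-(s-d-rq+1)$. Hence $g\ge0$, and $g\ge s-d-rq$ unless $y=q$ and $N$ is $r$-regular on $C$. Sharpness follows from \eqref{eq-ex} with $j=0$.

Now assume $g<q$ and \eqref{eq-thr}, which implies $s-d>rq+g+1$. Then $y=q$, $\sigma=d$, and $N$ is $r$-regular on $C$. Let $F'$ be the Steiner bundle of $K(N)$, and put $l=\dim K(N)-c\le g$. Let $X$ be the normalization of $C$, and write $M$ for the rank $r$ bundle $M_C$.

\emph{Step 1: $X\to G(q,U)$ is birational onto its image.} Otherwise let $\EE\subsetneq\KK(X)$ be the function field of the image, over which $N$ is defined. Dividing by a linear form, regard $S_1$ as a subspace of $\KK(X)$ containing $1$. Its $\EE$-span has dimension at least two. Choose an $\EE$-basis of this span inside $S_1$, and filter by the associated flag. The graded pieces of $S_1$ are nonzero $\KK$-subspaces $A_i\subset\EE$, and those of $K_1$ embed in $(A_i\otimes U)\cap N$. By regularity and \eqref{eq-basic},
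$$c\le q\sum(\dim A_i-r)_+\le q(h-r)=q(x-1),$$
contradicting $g<q$.

\emph{Step 2: if $q\ge2$, then $\PP(M)\to\PP(U)$ is birational onto its image.} For $r=1$ this is Step 1. If it fails for $r\ge2$, the general $N_a^\perp$ is swept out by its intersections with the other $N_{a'}^\perp$. These are proper subspaces by Step 1, so they form a moving family of hyperplanes. Then all the $N_a^\perp$, $a\in C$, lie in a space of dimension $r+1$. Since they span $U^*$, we get $q=1$.

\emph{Step 3: $\deg M\le rq+g-l$.} We may assume $\deg M>rq$. For general $U'\in G(r,U)$, the determinant of $U'\otimes\OO\to M$ vanishes at $\deg M$ distinct points $a_i$. Let $b_i$ span $N_{a_i}^\perp\cap U'^\perp$. Any $q$ of the $b_i$ are independent: this is trivial for $q=1$, and otherwise it follows from Step 2 and general position.

Given any $rq$ points of $X$, some $U'$ has determinant vanishing at all of them, as this imposes $rq$ hyperplane conditions on $\GG$. By regularity, each determinant has finitely many zeros. Hence, for general $U'$, some $rq$ of the $a_i$ are general points of $C\subset\PP^h$. Since $rq\le h-1$, they remain independent after adding any other $a_i$.

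Take these $rq+1$ points, and up to $q-1$ further ones. The corresponding tensors $a_i\otimes b_i$ are independent. To see this, contract a relation with a vector of $U/U'$ annihilated by the further $b_i$ and by no other. This kills the first $rq+1$ coefficients, and the further $b_i$ are independent. All these tensors annihilate $K_1\oplus(S_1\otimes U')$, so
$$\min(\deg M,\,rq+q)\le(h+1)q-\dim K_1\le rq+g-l .$$
As $g<q$, the claim follows.

\emph{Step 4: conclusion.} By regularity, $\bigwedge^rU\to H^0(\det M)$ kills no nonzero decomposable vector, so its image has dimension at least $rq+1$. Since $\deg M<2rq$, Clifford's theorem shows that $\det M$ is nonspecial. By Riemann--Roch, $X$ has genus at most $g-l$. By \eqref{eq-thr} and Lemma \ref{lem-hodge}(i) with $\nu=rq$, the variety $J$ is a curve. Step 1 and Lemma \ref{lem-hodge}(ii) now provide $L$.

If $g=0$, then $K=K(N)\simeq K_1$, and Lemma \ref{lem-curve}(i) gives $X=\PP^1$, $N_C\simeq\OO(-r)^q$ and $\deg L=h$. Write $L=\bigoplus\OO(h_i)$ with $h_i\ge0$. Then $S=H^0(L)$ by dimension, and
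$$q(h+1-r)=c=h^0(L\otimes N_C)=q\sum(h_i+1-r)_+ .$$
For $r\ge2$ this forces $L=\OO(h)\oplus\OO^{d-1}$.
\end{proof}

\subsection{Grassmannians with $n$ large}
\begin{proof}[Proof of Theorem \ref{thm-nlarge}]
Put $\theta=d-1-r(q-y)$. By \eqref{eq-d},
$$\theta+1\le\sigma\le\min(d,s),\qquad e-\frac{p(d-1)}r=\lambda-\frac{\theta p}r .$$
If $\theta<0$, the required inequality holds strictly. If $\theta\ge0$, the hypothesis gives $ry>s+2r(\theta+1)$, that is,
\begin{equation}\label{eq-y}
y>\frac pr+2\theta+3 .
\end{equation}
We cut $\Sigma$ so that $\sigma=\theta+1$, and hence $h=p+r-\theta-1$. If $\theta=0$, the inequality holds, and equality means $\lambda=0$. In that case $F\simeq F_{s-1}(M)$ by Lemma \ref{lem-curve}(i), with $j=q-y$. The converse follows from \eqref{eq-ex}. It remains to prove that $\lambda>\theta p/r$ when $\theta\ge1$.

\emph{Case $\theta\le r$ and $y>p$.} Proposition \ref{prop-loss}(ii) with $i=1$ gives $\lambda\ge\min(y,\theta(p-1))$. This suffices unless $p=r=2$, and then we use Proposition \ref{prop-loss}(iii).

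\emph{Case $\theta\le r$ and $y\le p$.} Here $p>2\theta+3$. If $(\theta-1)y>\theta p/r$, we use Proposition \ref{prop-loss}(ii) with $i=\theta-1$, noting that $2(p-\theta+1)>p$. So assume $(\theta-1)y\le\theta p/r$.

If $\theta<r$, we take $i=\theta$ and get $\lambda\ge\min(\theta y,p-\theta)$. By \eqref{eq-y} it is enough to check that $p(r-\theta)/r>\theta$. For $\theta=1$ this follows from $p>5$, and for $\theta\ge2$ from $p/r\ge y/2>\theta$.

If $\theta=r$, then $p=h+1$ and the numerical hypotheses of Proposition \ref{prop-dich}(iii) hold. So either $\lambda\ge ry>p$ or $c<p(y-1)$. In both cases $\lambda>p$.

\emph{Case $\theta>r$.} If $y\le h+1$, Proposition \ref{prop-dich} gives
$$\lambda\ge\min\{\theta y,\ p-1+(\theta-r)(y-1)\},$$
which exceeds $\theta p/r$ by \eqref{eq-y}. Put $m=\theta+1-r\ge2$, so that $p=h+m$. If $y\ge p+\theta$, Lemma \ref{lem-w}(ii) gives $\lambda\ge mp>\theta p/r$.

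Finally let $h+1<y<p+\theta$. Being $r$-free, $K$ injects into $K_{\sigma-r}=K_m$. Lemma \ref{lem-cast} gives $c\le hy+m(y-h)$, that is, $\lambda\ge m(p-m)$. By \eqref{eq-y} we have $p(1-1/r)>\theta+3\ge m+4$. Therefore
$$\lambda-\frac{\theta p}r\ge(m-1)\,p\Bigl(1-\frac1r\Bigr)-m^2>3m-4>0 .$$
This completes the proof.
\end{proof}

\subsection{The remaining values}
Without any restriction on the invariants, the examples of Remark \ref{rem-ex} are optimal up to an error depending only on $k$.

\begin{Proposition}\label{prop-all}
Fix $k\ge1$ and $n,s,t$ with $1\le c\le pq$. Put
$$\delta=1+\max\{i+rj:\ 0\le i<p,\ 0\le j<q,\ (p-i)(q-j)\ge c\},$$
where $i,j$ are integers. The largest dimension of a nondegenerate family of jumping pairs of a reduced $(s,t)$-Steiner bundle on $\GG(k,n)$ lies between $\delta$ and $\delta+k+1$.
\end{Proposition}
\begin{proof}
For the lower bound, take a $c$-dimensional subspace of the space $K$ in \eqref{eq-ex}. For the upper bound, by \eqref{eq-d} it suffices to show that $\delta\ge\sigma-r+r(q-y)$.

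If $\sigma\le r$, we use $c\le py$ and take $(i,j)=(0,q-y)$. If $\sigma>r$ and $y\le h$, we use $c\le hy$ and take $(i,j)=(\sigma-r,q-y)$. Otherwise put $m=\min(y,p)-h\ge1$. Since $K$ injects into $K_{\sigma-r}$, Lemma \ref{lem-cast} gives
$$c\le(h+m)y-m\Bigl(h+\frac{m-1}2\Bigr)\le(h+m)\bigl(y-\lfloor m/2\rfloor\bigr).$$
We take $i=\sigma-r-m$ and $j=q-y+\lfloor m/2\rfloor$, and use $r\lfloor m/2\rfloor\ge m-1$.
\end{proof}

\begin{Remark}
The largest dimension is not always $\delta$, even for $s\ge k+3$. Let $\dim U=4$, let $\omega\in\bigwedge^2U$ have rank four, and put $S=\bigwedge^2U/\langle\omega\rangle$. Every nonzero tensor in $K=\bigwedge^3U\subset S\otimes U$ has rank three, so $K$ defines a $(5,16)$-Steiner bundle on $\GG(1,3)$. The pairs $(\bigwedge^2\Gamma,\Gamma)$, with $\Gamma$ isotropic for $\omega$, form a nondegenerate family of dimension $3$, whereas $\delta=2$. A classification for all invariants would thus have to include further bundles, and we leave it open.
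\end{Remark}

\end{document}
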